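# Explicitly diagonalizable Hankel matrices related to the iteration of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a composition law for Hankel matrices on $\ell^2(\mathbb N_0)$: substitution of inner functions into symbols corresponds to composition of Herglotz functions on the spectral side. The law produces explicitly diagonalizable Hankel matrices of all three spectral types, depending on infinitely many parameters. For every odd real rational map of degree at least two that preserves the upper half-plane and has an attracting fixed point at infinity, we construct and diagonalize a Hankel matrix whose spectrum, apart from the kernel, is simple, purely singular continuous and equal to the Julia set. For dyadic kernels we find the exact threshold between pure point and singular continuous spectrum. Several spectra are evaluated in closed form.

*Keywords*: Hankel matrix, inner function, Julia set, singular continuous spectrum, arithmetic-geometric mean

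## 1. Introduction

The list of Hankel matrices with an explicitly solvable spectral problem is short. It begins with the Hilbert matrix, diagonalized by Magnus [10] and Rosenblum [18]. Štampach and Šťovíček [19] added four trace class matrices depending on an elliptic modulus. Among integral Hankel operators one has the examples of Yafaev [23] and the periodic operators of Pushnitski and Sobolev [17]. In [21] this shortage of solvable models is contrasted with their abundance for Jacobi and Schrödinger operators.

The shortage does not come from a lack of spectral variety. By a theorem of Megretskii, Peller and Treil [12], every spectral type occurs. Their operators are obtained by solving an operator Lyapunov equation, however, and we know of no explicit example with singular continuous spectrum in the literature.

The matrices of [19] were found by the commutator method, which requires a solvable Jacobi matrix in the commutant. This is a severe demand. Within the Askey scheme it leads only to the generalized Hilbert matrix [20]. Here we use no commuting operator. Instead we combine two Hankel matrices into a third one whose spectral resolution is computed from theirs, and we iterate this operation.

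Let us describe the setting. For a power series $u=\sum u_nz^n$ with real coefficients put
$$H(u)_{m,n}:=u_{m+n+1},\qquad m,n\in\mathbb N_0 .$$
We call $u$ a *symbol* if $H(u)$ is bounded on $\ell^2(\mathbb N_0)$. With a symbol $v$ we associate the odd Herglotz function $F_v$ given by
$$\frac1{F_v(\lambda)}:=\lambda\,\big\langle(\lambda^2-H(v)^2)^{-1}e_0,e_0\big\rangle. \tag{1}$$
The composition law (Theorem 6) says that if $H(u)$ lives on the model space of an inner function $\theta$, then the spectral resolution of $H(u+v\circ\theta^2)$ is the pull-back of that of $H(u)$ by $F_v$. It has the following consequences.

* The Julia set of every odd real rational Herglotz map of degree at least two with attracting infinity is the spectrum of an explicit Hankel matrix restricted to the complement of its kernel. This spectrum is simple and purely singular continuous (Theorem 7).
* Every lacunary Hankel matrix with gap ratio at least $2$ has an explicit orthogonal eigenbasis (Theorem 8).
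* For any nonzero real $c_k$ with $\sum c_k^2<\infty$, the Hankel operator $(Hf)(t)=\sum_{k\in\mathbb Z}c_kf(2^k-t)$ on $L^2(\mathbb R_+)$ is explicitly diagonalizable. It is pure point if $\sum_{k\le0}(c_{k-1}/c_k)^2<\infty$, and purely singular continuous otherwise (Theorem 10).
* Placing Gauss's arithmetic-geometric sequence on the dyadic antidiagonals gives a two-parameter family with eigenvalues $(\pi/K)\,q^{m+\alpha}/(1-q^{2m+2\alpha})$, $m\in\mathbb Z$ (Theorem 12).

The closest earlier work is Megretskii's construction of a quasinilpotent Hankel operator [11]; see also [16, Chp. 10]. He found the recurrence (7) below and used it to describe the spectrum of compact Hankel matrices with dyadic antidiagonals. This is the simplest instance of our law. The folding pattern of the eigenvectors in Theorem 8, and the norm bound used in its proof, appear in the work of Fournier and Wagner [4] on Paley's inequality.

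Some further ideas are borrowed. Operators of the form (5) are known as comb products and realize Muraki's monotone independence [1, 14]. Tensor formulas like Lemma 1 are known for truncated Toeplitz operators [22]. Lemma 4 is a finite-dimensional case of the inverse spectral theory of [6, 7]. Julia sets occur as spectra of Jacobi matrices [2, 3] and in spectral decimation on fractals [5].

Section 2 fixes the notation, and Section 3 contains operator-theoretic lemmas. Section 4 deals with Megretskii's recurrence. The composition law is proved in Section 5 and the theorem on Julia sets in Section 6. Sections 7 and 8 treat lacunary matrices, dyadic kernels and spectra in closed form.

## 2. Preliminaries

### 2.1. Hankel matrices and inner functions

We identify $\ell^2(\mathbb N_0)$ with the Hardy space $H^2$ by $e_n=z^n$. Let $(Jf)(z)=\bar zf(\bar z)$ on the unit circle. For a bounded function $u$, the vector $H(u)f$ is the projection of $uJf$ onto $H^2$.

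All inner functions below have real Taylor coefficients, so that $J\theta=\bar\theta J$. Put $K_\theta=H^2\ominus\theta H^2$. Then $C_\theta f:=\theta Jf$ is a self-adjoint unitary operator on $K_\theta$, and $H(\theta)=C_\theta\oplus0$.

For nonconstant $\theta$ the Wold decomposition gives a unitary map
$$W_\theta:H^2\otimes K_\theta\to H^2,\qquad h\otimes f\mapsto(h\circ\theta)f .$$
If $B$ is inner, $W_\theta$ maps $K_B\otimes K_\theta$ onto $K_{B\circ\theta}$.

**Lemma 1.** *If $v$ is a symbol, then so is $v\circ\theta$, and $H(v\circ\theta)=W_\theta\,(H(v)\otimes C_\theta)\,W_\theta^*$.*

*Proof.* For $f\in K_\theta$ we have $\theta^NJ(\theta^nf)=\theta^{N-n-1}C_\theta f$. This lies in $H^2$ if $n<N$ and is orthogonal to $H^2$ otherwise. The claim follows for $v=z^N$, hence for polynomials.

In general let $v^{[N]}$ be the Fejér means of $v$. The matrix $H(v^{[N]})$ is an average of matrices obtained from $H(v)$ by multiplying on both sides by diagonal unitaries. So these matrices are uniformly bounded and converge weakly to $H(v)$. Also $v^{[N]}\circ\theta\to v\circ\theta$ in $H^2$ by Littlewood's theorem. We may therefore pass to the limit entrywise. ∎

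For $\tau>0$ let $(R_\tau f)(t)=f(\tau-t)$ on $L^2(\mathbb R_+)$, with $f=0$ on the negative axis. By the Laguerre convolution formula [15, §18.17], the matrix of $R_\tau$ in the orthonormal basis $(-1)^n\sqrt2\,e^{-t}L_n(2t)$ is $(h_{m+n})$, where
$$h_n=(-1)^ne^{-\tau}\big(L_n(2\tau)-L_{n+1}(2\tau)\big). \tag{2}$$
By the Laguerre generating function, this matrix is $H(\vartheta_\tau)$ with $\vartheta_\tau(z)=\exp\big(-\tau\frac{1-z}{1+z}\big)$. The space $K_{\vartheta_\tau}$ corresponds to $L^2(0,\tau)$.

### 2.2. Rational Herglotz functions

Let $T$ be a real symmetric matrix on a space $E$ of dimension $d\ge2$. Let $e$ be a real cyclic unit vector and $P$ the projection onto it. Put
$$F(\lambda)=\langle(\lambda-T)^{-1}e,e\rangle^{-1},\qquad y(\lambda)=F(\lambda)(\lambda-T)^{-1}e .$$
Then $F(\lambda)=\lambda-b-\sum_{i=1}^{d-1}r_i/(\lambda-p_i)$ with $r_i>0$, and $y$ has no finite poles other than the $p_i$. For real $\lambda\ne p_i$,
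$$(\lambda-T)y(\lambda)=F(\lambda)e,\qquad\langle y(\lambda),e\rangle=1,\qquad\|y(\lambda)\|^2=F'(\lambda)\ge1. \tag{3}$$

For real $x$ the equation $F(\lambda)=x$ has $d$ solutions $\phi_1(x)<\dots<\phi_d(x)$. They are the eigenvalues of $T+xP$, with eigenvectors $y(\phi_i(x))$. The functions $\phi_i$ are increasing, $1$-Lipschitz and have disjoint ranges. Since $\sum_i\phi_i(x)=x+\operatorname{tr}T$, we have $\sum_i\phi_i'=1$. This gives Boole's identity for the Lebesgue measure,
$$|F^{-1}(S)|=|S|. \tag{4}$$

## 3. Several auxiliary results

Let $T$ be a bounded self-adjoint operator on $E$, let $P$ be a rank one projection, and let $A$ be a bounded self-adjoint operator on another space. We consider
$$A'=T\otimes I+P\otimes A. \tag{5}$$

**Lemma 2.** *Suppose that for each real $x$ the operator $T+xP$ has an orthonormal basis of eigenvectors $\hat y_i(x)$ with eigenvalues $\phi_i(x)$, all Borel in $x$. Then $A'$ is unitarily equivalent to $\bigoplus_i\phi_i(A)$.*

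*Proof.* We may assume that $A$ is multiplication by $x$ on $L^2(\mu)$. Then $A'$ is multiplication by $T+xP$ on $L^2(\mu;E)$. The required unitary map is $f\mapsto(\langle f(x),\hat y_i(x)\rangle)_i$. ∎

We next iterate (5) infinitely often. For each $j\ge0$ let $E_j,T_j,P_j,F_j,y_j$ be as in Subsection 2.2, and let $\omega_j\in E_j$ be a real unit vector. Let $A_j$ be a bounded self-adjoint operator on a space $\mathcal K_j$, and let $\Omega_j\in\mathcal K_j$ be a unit vector. Suppose that $\mathcal K_j$ is identified with $E_j\otimes\mathcal K_{j+1}$ in such a way that:

(a) $A_j=T_j\otimes I+P_j\otimes A_{j+1}$ and $\Omega_j=\omega_j\otimes\Omega_{j+1}$;

(b) $\|A_j\|\to0$;

(c) the union of the subspaces $E_0\otimes\dots\otimes E_{n-1}\otimes\Omega_n$ is dense in $\mathcal K_0$.

Let $\mu_j$ be the spectral measure of $A_j$ at $\Omega_j$. Write
$$\lambda_0=\lambda,\qquad\lambda_{j+1}=F_j(\lambda_j),\qquad g_j(\lambda)=\frac{\langle y_j(\lambda),\omega_j\rangle^2}{F_j'(\lambda)}\in[0,1].$$

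**Proposition 3.** (i) *The spectrum of $A_0$ is $\{\lambda\in\mathbb R:\lambda_j\to0\}$. It is a Cantor set of Lebesgue measure zero.*

(ii) *We have $\mu_0(\{\lambda\})\le\prod_jg_j(\lambda_j)$ for $\lambda\in\operatorname{spec}A_0$, and in the weak sense*
$$\mu_0=\lim_{n\to\infty}\ \sum_{\lambda:\ \lambda_n=0}\ \prod_{j<n}g_j(\lambda_j)\ \delta_\lambda .$$

(iii) *Suppose that, for every $j$, no zero of $g_j$ is mapped by $F_j$ to an atom of $\mu_{j+1}$. Then $\Omega_0$ is cyclic, and*
$$U(\varphi_0\otimes\dots\otimes\varphi_{n-1}\otimes\Omega_n)(\lambda)=\prod_{j<n}\frac{\langle\varphi_j,y_j(\lambda_j)\rangle}{\langle\omega_j,y_j(\lambda_j)\rangle} \tag{6}$$
*defines a unitary map $U:\mathcal K_0\to L^2(\mu_0)$ which turns $A_0$ into multiplication by $\lambda$.*

*Proof.* (i) By Lemma 2, $\operatorname{spec}A_j=F_j^{-1}(\operatorname{spec}A_{j+1})$. Hence $|\lambda_j|\le\|A_j\|\to0$ for $\lambda\in\operatorname{spec}A_0$.

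Conversely, suppose $\lambda_j\to0$. Then $\lambda=\psi_n(\lambda_n)$, where $\psi_n$ is a composition of inverse branches. This map is injective and $1$-Lipschitz, and it sends $\operatorname{spec}A_n$ into $\operatorname{spec}A_0$. Thus $\operatorname{dist}(\lambda,\operatorname{spec}A_0)\le|\lambda_n|+\|A_n\|\to0$.

Each $\operatorname{spec}A_n$ has at least two points, so the same maps show that $\operatorname{spec}A_0$ has no isolated point. By (4), $|\operatorname{spec}A_0|=|\operatorname{spec}A_n|\le2\|A_n\|\to0$.

(ii) Let $Z_j$ be the cyclic subspace of $\Omega_j$. Let $U_j:Z_j\to L^2(\mu_j)$ be the spectral representation with $U_j\Omega_j=1$. Let $\tilde\mu$ be the sum of the images of $\mu_{j+1}$ under the inverse branches of $F_j$. These branches have disjoint ranges. So, by the proof of Lemma 2, the map
$$\varphi\otimes f\ \mapsto\ \frac{\langle\varphi,y_j(\lambda)\rangle}{\sqrt{F_j'(\lambda)}}\,(U_{j+1}f)(F_j(\lambda))$$
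is unitary from $E_j\otimes Z_{j+1}$ onto $L^2(\tilde\mu)$ and turns $A_j$ into multiplication by $\lambda$. Applying it to $\Omega_j$ gives $\mathrm d\mu_j=g_j\,\mathrm d\tilde\mu$.

Iterating this identity proves the bound on atoms. It also shows that the $n$-th sum in (ii) is the spectral measure at $\Omega_0$ of the operator obtained by replacing $A_n$ with $0$. That operator differs from $A_0$ by $\|A_n\|$ in norm, which proves the convergence.

(iii) The vectors $y_j(\lambda)$ span $E_j$, so the rational function $g_j$ has finitely many zeros. By assumption they are $\tilde\mu$-null. Thus $\Omega_j$ is cyclic in $E_j\otimes Z_{j+1}$. This means that $Z_j=E_j\otimes Z_{j+1}$ and
$$U_j(\varphi\otimes f)(\lambda)=\frac{\langle\varphi,y_j(\lambda)\rangle}{\langle\omega_j,y_j(\lambda)\rangle}\,(U_{j+1}f)(F_j(\lambda)).$$
Iterate and use (c). ∎

For a symbol $v$ put $T_v:=H(v(z^2))$. When the basis is split into even and odd indices, $T_v$ becomes $\begin{pmatrix}0&H(v)\\H(v)&0\end{pmatrix}$. So (1) reads $1/F_v(\lambda)=\langle(\lambda-T_v)^{-1}e_0,e_0\rangle$.

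**Lemma 4.** *Let $F$ be an odd real rational function of degree $d\ge2$ that preserves the upper half-plane, with $F(\lambda)/\lambda\to1$ at infinity. Then $F=F_v$ for a nonconstant rational symbol $v$, analytic on the closed disc.*

*Moreover, the cyclic subspace of $T_v$ generated by $e_0$ equals $K_B$, where $B$ is an even or odd real Blaschke product of degree $d$ with $B(0)=0$ and $B(1)=1$. The operator $T_v$ vanishes on $BH^2$.*

*Proof.* The function $1/F$ is the Cauchy transform of a symmetric probability measure with $d$ atoms. Hence
$$1/F(\lambda)=\lambda\langle(\lambda^2-\Delta^2)^{-1}\xi,\xi\rangle,$$
where $\Delta\ne0$ is a diagonal matrix with distinct nonnegative entries and $\xi$ is a unit vector with positive entries. Take a polar decomposition $(I-\xi\xi^T)\Delta=O\Delta_1$, with $O$ orthogonal and $\Delta_1$ symmetric. Put $S=O^T(I-\xi\xi^T)$. Then
$$S\Delta=\Delta S^T,\qquad S^TS=I-\xi\xi^T,\qquad S\xi=0 .$$

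The eigenvectors of the contraction $S$ with unimodular eigenvalues span a reducing subspace. Its orthogonal complement is both $\{f:S^nf\to0\}$ and $\{f:(S^T)^nf\to0\}$. This complement is therefore invariant under $\Delta$. It contains the cyclic vector $\xi$, so $S^n\to0$.

Consequently $Yf:=\sum_n\langle S^nf,\xi\rangle z^n$ is an isometry into $H^2$ with $Y\xi=e_0$. The matrix $Y\Delta Y^*$ has entries $\langle S^{m+n}\Delta\xi,\xi\rangle$. It is thus $H(v)$ for
$$v(z)=z\,\langle(I-zS)^{-1}\Delta\xi,\xi\rangle,$$
and $F_v=F$.

Let $E$ be the cyclic subspace of $T_v$ generated by $e_0$. It has dimension $d$. Since $\xi$ is cyclic for $\Delta^2$, the even/odd splitting gives $E=\operatorname{Ran}Y\oplus\operatorname{Ran}H(v)$. Hence $E=\mathbb Ce_0+\operatorname{Ran}T_v$, which is invariant under the backward shift. By Beurling's theorem $E=K_B$. The space $E$ contains $e_0$ and is invariant under $f(z)\mapsto f(-z)$ and under conjugation of coefficients. This gives the stated properties of $B$. ∎

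## 4. A nonlinear recurrence with square summable coefficients

Let $(c_k)_{k>l}$ be a square summable sequence of nonzero real numbers. We consider real solutions $(x_k)_{k\ge l}$ of
$$x_{k-1}=x_k-\frac{c_k^2}{x_k},\qquad k>l. \tag{7}$$
A solution is determined by $x_l$ and by the signs $\sigma_k=\operatorname{sgn}x_k$, $k>l$, which can be prescribed freely:
$$x_k=\tfrac12\Big(x_{k-1}+\sigma_k\sqrt{x_{k-1}^2+4c_k^2}\Big). \tag{8}$$
We call $\sigma=(\sigma_k)_{k>l}$ *admissible* if it is eventually constant.

**Lemma 5.** (i) *Every solution satisfies $x_k^2\le x_l^2+2\sum_{l<i\le k}c_i^2$.*

(ii) *If $\sigma$ is admissible, then $x_k$ has a nonzero limit $\lambda_\sigma(x_l)$. The function $\lambda_\sigma$ is nondecreasing and $1$-Lipschitz.*

(iii) *Two solutions with nonzero limits $\lambda$ and $\lambda'$ satisfy*
$$x_l-x_l'=(\lambda-\lambda')\prod_{k>l}\Big(1+\frac{c_k^2}{x_kx_k'}\Big). \tag{9}$$
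*If $\lambda=\lambda'$, the two solutions coincide. In particular $(\sigma,x)\mapsto\lambda_\sigma(x)$ is injective.*

*Proof.* Squaring (7) gives (i). If $x_{k-1}$ and $x_k$ have the same sign, then $|x_k|>|x_{k-1}|$. Together with (i) this gives a nonzero limit. The map (8) has derivative in $(0,1)$, which completes (ii).

For (iii), iterate the identity $x_{k-1}-x_{k-1}'=(x_k-x_k')(1+c_k^2/(x_kx_k'))$. The product converges, and (9) holds with any larger index in place of $l$. ∎

## 5. The composition law

From now on $P$ is the projection onto $e_0$.

**Theorem 6.** *Let $\theta$ and $\eta$ be inner, with $\theta$ nonconstant, and put $\Theta=\theta^2\eta$. Let $u$ and $v$ be symbols such that $H(u)$ vanishes on $\theta H^2$. Put $A=H(u)|K_\theta$ and $w=u+v\circ\Theta$. For $f\in K_\theta$ and $h\in K_\eta$ define*
$$V(e_{2n}\otimes f)=\Theta^nf,\qquad V(e_{2n+1}\otimes f)=\Theta^n\theta\eta\,C_\theta f,\qquad V'(e_n\otimes h)=\Theta^n\theta h .$$
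*Then $V\oplus V'$ is unitary onto $H^2$, and*
$$H(w)V=V\,(T_v\otimes I+P\otimes A),\qquad H(w)V'=V'\,(H(v)\otimes C_\eta). \tag{10}$$
*If $Q$ is the projection onto $K_\theta$, then for nonreal $\lambda$*
$$Q\,(\lambda-H(w))^{-1}\big|K_\theta=\big(F_v(\lambda)-A\big)^{-1}. \tag{11}$$

*Proof.* We have $K_\Theta=K_\theta\oplus\theta K_\eta\oplus\theta\eta K_\theta$. The involution $C_\Theta$ exchanges the first and third summands, because $C_\Theta f=\theta\eta\,C_\theta f$ for $f\in K_\theta$. On the second summand $C_\Theta(\theta h)=\theta C_\eta h$. Hence $V\oplus V'$ is unitary.

By Lemma 1,
$$H(v\circ\Theta)\,\Theta^nf=\sum_mv_{m+n+1}\,\Theta^mC_\Theta f\qquad(f\in K_\Theta).$$
So $H(v\circ\Theta)$ acts as $T_v\otimes I$ on the range of $V$ and as $H(v)\otimes C_\eta$ on the range of $V'$. The orthogonal complement of $V(e_0\otimes K_\theta)=K_\theta$ is $\theta H^2$, where $H(u)$ vanishes. This proves (10).

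Let $y=F_v(\lambda)(\lambda-T_v)^{-1}e_0$. Then $\langle y,e_0\rangle=1$, and
$$(\lambda-T_v\otimes I-P\otimes A)(y\otimes f)=e_0\otimes(F_v(\lambda)-A)f. \tag{12}$$
Since $F_v(\lambda)$ is nonreal, (11) follows. ∎

When $\theta(0)=0$, equation (11) says that the spectral measure of $H(w)$ at $e_0$ is the monotone convolution of those of $H(u)$ and $T_v$. The symbol $v$ is arbitrary. It may, for instance, be the symbol of the Hilbert matrix or of any of the four Hankel matrices of [19]. Their spectral measures, and hence their functions $F_v$, are known.

## 6. The main theorem

Let $\mathcal R$ be an odd real rational function of degree $d\ge2$ that preserves the upper half-plane and has an attracting fixed point at infinity. Thus $\mathcal R(\lambda)\sim\lambda/a$ with $0<a<1$.

Apply Lemma 4 to $F=a\mathcal R$ to obtain $v$ and $B$. Put $E=K_B$ and $T=T_v|E$. Let $y(\lambda)$ be as in Subsection 2.2 with $e=e_0$.

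Since $B(0)=0$ and $d\ge2$, the fixed point $1$ of $B$ is repelling, with multiplier $\varrho=B'(1)>1$. Let $\Phi$ be its Poincaré function [13, §8]. This is the meromorphic function on $\mathbb C$ with
$$\Phi(\varrho s)=B(\Phi(s)),\qquad\Phi(s)=1-s+O(s^2).$$
We have $e^{-s/\varrho^n}=\Phi(\varrho^{-n}s+O(\varrho^{-2n}))$, so $\Phi(s)=\lim_nB^{\circ n}(e^{-s/\varrho^n})$. Hence $\Phi$ is real, bounded by $1$ in the right half-plane, and unimodular on the imaginary axis. The functions
$$\theta_j(z):=\Phi\Big(\varrho^{-j}\,\frac{1-z}{1+z}\Big),\qquad j\ge0,$$
are therefore inner, and $\theta_j=B\circ\theta_{j+1}$. Define
$$w:=\sum_{j=0}^\infty a^j\,v(\theta_{j+1}^2). \tag{13}$$
The series converges uniformly in the disc. Finally put
$$\omega=\frac{1-B}{\sqrt\varrho\,(1-z)},\qquad\Omega_j=\sqrt{2\varrho^j}\ \frac{1-\theta_j}{1-z},\qquad g(\lambda)=\frac{\langle y(\lambda),\omega\rangle^2}{F'(\lambda)} .$$

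**Theorem 7.** *The kernel of $H(w)$ is $\theta_0H^2$. The restriction of $H(w)$ to $K_{\theta_0}$ has simple, purely singular continuous spectrum, equal to the Julia set of $\mathcal R$.*

*The vector $\Omega_0$ is cyclic, and its spectral measure is the weak limit*
$$\mu=\lim_{n\to\infty}\ \sum_{\mathcal R^{\circ n}(\lambda)=0}\ \prod_{j<n}g\big(\mathcal R^{\circ j}(\lambda)\big)\,\delta_\lambda .$$
*Identify $K_{\theta_j}$ with $E\otimes K_{\theta_{j+1}}$ by the map $V$ of Theorem 6, with $\theta=\theta_{j+1}$ and $\eta=1$. Then $H(w)|K_{\theta_0}$ is diagonalized by the unitary map onto $L^2(\mu)$ given by*
$$\varphi_0\otimes\dots\otimes\varphi_{n-1}\otimes\Omega_n\ \longmapsto\ \prod_{j<n}\frac{\langle\varphi_j,\,y(\mathcal R^{\circ j}(\lambda))\rangle}{\langle\omega,\,y(\mathcal R^{\circ j}(\lambda))\rangle}.$$

*Proof.* We verify conditions (a)–(c) of Section 3, and then identify the spectrum and its type.

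(I) *Conditions (a) and (b).* Let $w_j$ be the sum of the terms of (13) with index at least $j$. By Lemmas 1 and 4, $H(v(\theta_{i+1}^2))$ vanishes on $\theta_iH^2$. Since $B(0)=0$, the function $\theta_i$ divides $\theta_j$ for $i\ge j$. So $H(w_j)$ vanishes on $\theta_jH^2$. Put $A_j=H(w_j)|K_{\theta_j}$. By Lemma 1,
$$\|A_j\|\le a^j\|H(v)\|/(1-a). \tag{14}$$

Write $\theta=\theta_{j+1}$, and let $\Pi_\pm$ be the projections onto even and odd functions. Then
$$V=W_\theta\,(\Pi_+\otimes I+\Pi_-\otimes C_\theta).$$
The space $E$ is invariant under $\Pi_\pm$, so $V$ maps $E\otimes K_\theta$ onto $K_{B\circ\theta}=K_{\theta_j}$. Theorem 6, applied to $w_{j+1}$ and $a^jv$, gives
$$A_j=a^jT\otimes I+P\otimes A_{j+1}.$$

The function $(1-\theta_j)/(1-z)$ is the reproducing kernel of $K_{\theta_j}$ at the point $1$. Its squared norm is $\theta_j'(1)=\varrho^{-j}/2$, and it is fixed by $C_{\theta_j}$. The analogous statements hold for $B$. Thus $\omega$ and $\Omega_j$ are unit vectors, and
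$$V(\omega\otimes\Omega_{j+1})=(\omega\circ\theta_{j+1})\,\Omega_{j+1}=\Omega_j .$$

(II) *Condition (c).* For $j\le n$ let
$$L_{j,n}=\{(h\circ\theta_n)\Omega_n:\ h\in K_{B^{\circ(n-j)}}\}\subset K_{\theta_j}.$$
By Lemma 1 this space is invariant under $C_{\theta_j}$. Hence
$$V(E\otimes L_{j+1,n})=W_{\theta_{j+1}}(E\otimes L_{j+1,n})=L_{j,n}.$$
So $L_{0,n}$ is the $n$-th subspace in (c).

For $|\zeta|<1$ let $k^\theta_\zeta=(1-\overline{\theta(\zeta)}\theta)/(1-\bar\zeta z)$ be the reproducing kernel of $K_\theta$. Then
$$k^{\theta_0}_\zeta=W_{\theta_n}\big(k^{B^{\circ n}}_{\theta_n(\zeta)}\otimes k^{\theta_n}_\zeta\big).$$
The projection of this vector onto $L_{0,n}$ therefore carries the following fraction of its squared norm:
$$\frac{|\Omega_n(\zeta)|^2}{\|k_\zeta^{\theta_n}\|^2}=\frac{2\varrho^n\,|1-\theta_n(\zeta)|^2\,(1-|\zeta|^2)}{|1-\zeta|^2\,(1-|\theta_n(\zeta)|^2)} .$$
With $s=(1-\zeta)/(1+\zeta)$ we have $\theta_n(\zeta)=1-\varrho^{-n}s+O(\varrho^{-2n})$ and $|s|^2/\operatorname{Re}s=|1-\zeta|^2/(1-|\zeta|^2)$. So the fraction tends to $1$. The kernels span $K_{\theta_0}$, and (c) follows.

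(III) *The spectrum.* Here $F_j(\lambda)=a^jF(a^{-j}\lambda)$ and $y_j(\lambda)=y(a^{-j}\lambda)$. Consequently
$$\lambda_j=a^j\mathcal R^{\circ j}(\lambda),\qquad g_j(\lambda_j)=g(\mathcal R^{\circ j}(\lambda)).$$
By Proposition 3(i) and (14), $\operatorname{spec}A_0$ is the set of real points with bounded orbit under $\mathcal R$. Nonreal points escape to infinity, because $|\operatorname{Im}\mathcal R(\lambda)|\ge|\operatorname{Im}\lambda|/a$. Thus $\operatorname{spec}A_0$ is the complement of the basin of infinity. It has no interior in $\mathbb C$, so it is the boundary of that basin, which is the Julia set.

(IV) *Absence of atoms.* Suppose that some $\mu_j$ has an atom. Apply Proposition 3(ii) to the chain starting at $j$. It shows that $g(\mathcal R^{\circ n}(\lambda))\to1$ for some $\lambda$ in the Julia set. Let $\lambda_*$ be a limit point of this orbit. Then $g(\lambda_*)=g(\mathcal R(\lambda_*))=1$.

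Hence $y(\lambda_*)$ and $y(\mathcal R(\lambda_*))$ are both parallel to $\omega$, and so they are equal by (3). Subtracting the two equations (3) shows that $(\lambda_*-\mathcal R(\lambda_*))\,y(\lambda_*)$ is a multiple of $e_0$. The vector $y(\lambda_*)$ is not such a multiple, because $e_0$ is not an eigenvector of $T$. Therefore $\mathcal R(\lambda_*)=\lambda_*$, that is, $F(\lambda_*)=a\lambda_*$.

Now (3) gives $(T+a\lambda_*P)\omega=\lambda_*\omega$. Also $H(B)\omega=\omega$ and $H(z)=P$. So the Hankel matrix
$$H\big(v(z^2)+a\lambda_*z-\lambda_*B\big)$$
annihilates $\omega$. The function $\omega$ is outer, being a quotient of two functions with positive real part. The kernel of a Hankel matrix is shift invariant, so this matrix is zero. Thus $v(z^2)+a\lambda_*z-\lambda_*B$ is constant.

Since $v$ is nonconstant, $\lambda_*\ne0$. Then $B$ has a nonconstant even part and a nonzero odd part. This contradicts Lemma 4.

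So no $\mu_j$ has atoms, and Proposition 3(iii) applies. The measure $\mu_0$ is continuous and is carried by a Lebesgue null set. All assertions follow. ∎

*Example.* For $\mathcal R(\lambda)=(\lambda-1/\lambda)/a$ we get $v=z$, $B=z^2$ and $\Phi(s)=e^{-s}$. Then $H(w)$ is the matrix of $\sum_{j\ge0}a^jR_{2^{-j}}$, with entries given by (2). The weight is $g(\lambda)=(1+\lambda)^2/(2+2\lambda^2)$.

## 7. Lacunary matrices and dyadic kernels

Let $N_0\ge1$ and $N_k\ge2N_{k-1}$ be integers, and put $N_{-1}=0$. Let $(c_k)_{k\ge0}$ be real and square summable, with $c_k\ne0$ for $k\ge1$.

For $l\ge0$ let $M_l$ be the span of the monomials $z^n$ with $N_{l-1}\le n<N_l-N_{l-1}$. Choose a real orthonormal basis of $M_l$ consisting of polynomials with
$$z^{N_l-1}f(1/z)=\varepsilon_ff(z),\qquad\varepsilon_f=\pm1 .$$
Given such an $f$ and signs $\sigma=(\sigma_k)_{k>l}$, start from $x_l=\varepsilon_fc_l$ and $p_l=f$. Define $x_k$ by (8), and put
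$$p_k(z)=p_{k-1}(z)+\frac{c_k}{x_k}\,z^{N_k-1}p_{k-1}(1/z),\qquad k>l. \tag{15}$$

**Theorem 8.** *The matrix $H=H(\sum_kc_kz^{N_k})$ is compact and injective. For admissible $\sigma$ the limit $\Psi_{f,\sigma}=\lim p_k$ exists, and*
$$H\Psi_{f,\sigma}=\lambda_\sigma(\varepsilon_fc_l)\,\Psi_{f,\sigma},\qquad\|\Psi_{f,\sigma}\|^2=\prod_{k>l}\Big(1+\frac{c_k^2}{x_k^2}\Big).$$
*As $l$, $f$ and the admissible $\sigma$ vary, these vectors form an orthogonal basis of $\ell^2(\mathbb N_0)$.*

*Proof.* Let $H_k$ be the Hankel matrix of the $k$-th partial sum. Apply Theorem 6 with $\theta=z^{N_{k-1}}$, $\Theta=z^{N_k}$ and $v=c_kz$, for which $F_v(\lambda)=F_k(\lambda):=\lambda-c_k^2/\lambda$. On polynomials of degree less than $N_k$ it gives
$$H_k\cong\begin{pmatrix}H_{k-1}&c_k\\c_k&0\end{pmatrix}\oplus c_kC_\Theta|M_k .$$
By induction, the polynomials $p_k$, for all $l\le k$ and all $f,\sigma_{l+1},\dots,\sigma_k$, form an orthogonal basis of this space, and $H_kp_k=x_kp_k$.

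Lemma 5(i) gives $\|H_k\|^2\le2\sum_{i\le k}c_i^2$. The same bound for the tails shows that $H_k\to H$ in norm.

The increments in (15) have disjoint supports, and $\|p_k\|^2=(1+c_k^2/x_k^2)\|p_{k-1}\|^2$. For admissible $\sigma$ the product converges. Passing to the limit proves both formulas and the orthogonality.

For completeness, take $\delta>0$ with $\pm\delta\notin\operatorname{spec}H$. For large $k$, the matrices $H_k$ and $H$ have equally many eigenvalues of modulus greater than $\delta$, counted with multiplicity. Take any eigenvector $p_k$ with $|x_k|>\delta$ and continue it with the constant sign $\operatorname{sgn}x_k$. The resulting eigenvalue of $H$ has modulus greater than $\delta$. So the vectors $\Psi_{f,\sigma}$ span $(\operatorname{Ker}H)^\perp$.

Finally, let $Q_k$ be the projection onto polynomials of degree less than $N_k$. For $t>0$ and $m>k$, repeated use of (11) gives, on the range of $Q_k$,
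$$Q_k(\mathrm it-H_m)^{-1}Q_k=\big(F_{k+1}\circ\dots\circ F_m(\mathrm it)-H_k\big)^{-1}.$$
Since $F_j(\mathrm it)=\mathrm i(t+c_j^2/t)$, the right side has norm at most $1/(2|c_{k+1}|)$. Let $m\to\infty$, multiply by $\mathrm it$, and let $t\to0$. The projection onto $\operatorname{Ker}H$ then has zero compression to $\operatorname{Ran}Q_k$ for every $k$, so it vanishes. ∎

For $N_k=2^k$ only $l=0$ and $f=1$ occur. Write
$$v=\sum_{k\ge1}c_kz^{2^{k-1}},\qquad D(x):=H\Big(xz+\sum_{k\ge1}c_kz^{2^k}\Big)=T_v+xP. \tag{16}$$
For $n=\sum_i n_i2^i$ in binary, put $S(n)=\{k\ge1:n_{k-1}\ne n_k\}$.

**Corollary 9.** *The eigenvalues $\lambda_\sigma(x)$ of $D(x)$ are simple, and the eigenvectors have entries*
$$\Psi_n=\prod_{k\in S(n)}\frac{c_k}{x_k},\qquad\text{where }x_0=x .$$
*For $u$, $\theta$ and $A$ as in Theorem 6, and $v$ as in (16),*
$$H(u+v\circ\theta^2)\cong\bigoplus_{\sigma\ \mathrm{admissible}}\lambda_\sigma(A). \tag{17}$$

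*Proof.* Simplicity follows from Lemma 5(iii). The entries follow by induction from (15), since $n\mapsto2^k-1-n$ complements the last $k$ binary digits. Equation (17) is (10) combined with Lemma 2. ∎

We now let the dyadic scales extend in both directions.

**Theorem 10.** *Let $(c_k)_{k\in\mathbb Z}$ be a square summable sequence of nonzero real numbers. The series*
$$H=\sum_{k\in\mathbb Z}c_kR_{2^k}\ \ \text{on }L^2(\mathbb R_+),\qquad A=\sum_{k\le0}c_kR_{2^k}\ \ \text{on }L^2(0,1)$$
*converge in norm, and $H\cong\bigoplus_\sigma\lambda_\sigma(A)$.*

*Put $b_j=c_{-j}$. The operator $A$ is diagonalized by Proposition 3, with $\Omega_0=1$ and*
$$F_j(\lambda)=\lambda-\frac{b_j^2}\lambda,\qquad y_j(\lambda)=\Big(1,\frac{b_j}\lambda\Big),\qquad\omega_j=\frac{(1,1)}{\sqrt2}.$$
*Both operators have simple spectrum. It is pure point if*
$$\sum_{j\ge0}(b_{j+1}/b_j)^2<\infty, \tag{18}$$
*and purely singular continuous otherwise.*

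*Proof.* (I) *Diagonalization.* Let $\mathcal K_j=L^2(0,2^{-j})$, and let $\Omega_j$ be its positive constant unit vector. Identify $f\in\mathcal K_j$ with the pair $(f(t),f(2^{-j}-t))$, $0<t<2^{-j-1}$, in $\mathbb C^2\otimes\mathcal K_{j+1}$. Then $A_j=\sum_{i\ge j}b_iR_{2^{-i}}$ satisfies (a) with $T_j=\begin{pmatrix}0&b_j\\b_j&0\end{pmatrix}$.

For finite sums, Lemmas 2 and 5(i) give $\|\sum_{i=j}^nb_iR_{2^{-i}}\|^2\le2\sum_{i=j}^nb_i^2$. This proves norm convergence and (b). Condition (c) is the density of the dyadic step functions.

Put $r_j=\lambda_j/b_j$ and $\epsilon_j=b_{j+1}/b_j$. Then
$$1-g_j(\lambda_j)=\frac{(r_j-1)^2}{2(r_j^2+1)},\qquad r_j-\frac1{r_j}=\epsilon_jr_{j+1}. \tag{19}$$
The only zero of $g_j$ is $-b_j$, and $F_j(-b_j)=0$. This point is a pole of $F_{j+1}$, so it is not in $\operatorname{spec}A_{j+1}$. Thus Proposition 3(iii) applies.

The part of $H$ with $k\ge1$ is $H(v\circ\vartheta_1^2)$, with $v$ as in (16). It converges in norm by Theorem 8 and Lemma 1. So (17) holds with $\theta=\vartheta_1$. The maps $\lambda_\sigma$ are injective and Lipschitz, and they have disjoint ranges. Therefore $H$ has simple spectrum, and it is pure point, respectively purely singular continuous, whenever $A$ is.

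(II) *If (18) fails.* Suppose $\mu_0$ has an atom at $\lambda$. Then $\prod_jg_j(\lambda_j)>0$. The first equation of (19) gives $\sum(r_j-1)^2<\infty$, and the second then gives (18). So if (18) fails, $\mu_0$ is continuous. It is singular by Proposition 3(i).

(III) *If (18) holds.* Choose $n$ with $|\epsilon_j|\le1/2$ for $j\ge n$. The maps
$$r\mapsto\tfrac12\Big(\epsilon_jr+\sqrt{\epsilon_j^2r^2+4}\Big)$$
send $[1/2,2]$ into itself. By compactness, the second equation of (19) has a solution $r_j\in[1/2,2]$, $j\ge n$. It satisfies $|r_j-1|\le2|\epsilon_j|$.

Put $\lambda_j=b_jr_j$ and $\hat y_j=y_j(\lambda_j)/\|y_j(\lambda_j)\|$. Then $\langle\hat y_j,\omega_j\rangle=g_j(\lambda_j)^{1/2}$, and these numbers have a positive product. Hence for $m\ge n$ the limit
$$\Psi_m=\lim_{i\to\infty}\hat y_m\otimes\dots\otimes\hat y_{i-1}\otimes\Omega_i$$
exists in $\mathcal K_m$, and $\|\Psi_m-\Omega_m\|\to0$.

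By the identity (12), $A_m-\lambda_m$ maps the $i$-th approximant to a vector of norm at most $\|A_i\|+|\lambda_i|$. So $\Psi_m$ is an eigenvector of $A_m$. Thus $(\mathbb C^2)^{\otimes m}\otimes\Psi_m$ is a finite-dimensional invariant subspace of $A$, and its distance from $\Omega_0$ tends to zero. The cyclic vector $\Omega_0$ therefore lies in the pure point subspace. ∎

For example, if $c_{-j}=(j!)^{-\gamma}$ with $\gamma>0$, the spectrum is pure point for $\gamma>1/2$ and purely singular continuous for $\gamma\le1/2$.

## 8. Some spectra in closed form

The recurrence (7) can be solved by duplication formulas. The following lemma turns such a solution into a list of eigenvalues.

**Lemma 11.** *Let $G_k:\mathbb R\setminus\{0\}\to\mathbb R\cup\{\infty\}$ satisfy $G_{k-1}=G_k-c_k^2/G_k$. Suppose that $G_k$ converges pointwise to a bijection $\Lambda$ of $\mathbb R\setminus\{0\}$. Then the eigenvalues of $D(x)$ are the numbers $\Lambda(t)$ with $G_0(t)=x$, and the corresponding solution of (7) is $x_k=G_k(t)$.*

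*Proof.* If $G_0(t)=x$ is finite, then all $G_k(t)$ with $k\ge1$ are finite and nonzero. They form a solution of (7) with admissible signs.

Conversely, let $\lambda_\sigma(x)=\Lambda(t)$. By Lemma 5(iii), $x_k=G_k(t)$ for large $k$. Descending in $k$ gives $x=G_0(t)$. ∎

Let $\kappa\in(0,1)$ be an elliptic modulus and $\kappa'=\sqrt{1-\kappa^2}$. Let $K$, $K'$ and $q=e^{-\pi K'/K}$ have their usual meaning. Starting from $(a_0,b_0,\gamma_0)=(1,\kappa',\kappa)$, put
$$a_k=\frac{a_{k-1}+b_{k-1}}2,\qquad b_k=\sqrt{a_{k-1}b_{k-1}},\qquad\gamma_k=\frac{a_{k-1}-b_{k-1}}2 .$$
Then $\gamma_k^2=a_k^2-b_k^2$, and $a_k\to M:=\pi/(2K)$; see [15, §19.8].

**Theorem 12.** *Let $0<\alpha<1$. In both cases below the eigenvectors are given by Corollary 9.*

(i) *For $c_k=2^{-k}$ and $x=\cot\pi\alpha$, the eigenvalues of $D(x)$ and the squared norms of its eigenvectors are*
$$\nu_m=\frac1{\pi(m+\alpha)},\qquad\|\Psi\|^2=\frac{1+x^2}{\nu_m^2},\qquad m\in\mathbb Z .$$
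*Here $c_k/x_k=\tan(2^{-k}\pi(m+\alpha))$.*

(ii) *For $c_k=\gamma_{k-1}/2$ and $x=\operatorname{cs}(2K'\alpha,\kappa')$, they are*
$$\nu_m=\frac\pi K\,\frac{q^{m+\alpha}}{1-q^{2m+2\alpha}},\qquad\|\Psi\|^2=\frac{\sqrt{(x^2+1)(x^2+\kappa^2)}}{|\nu_m|\sqrt{\nu_m^2+M^2}},\qquad m\in\mathbb Z .$$
*Here $x_k=a_k\operatorname{cs}\big(2K'a_k(m+\alpha),\,b_k/a_k\big)$.*

*Proof.* (i) Apply Lemma 11 with $G_k(t)=2^{-k}\cot(2^{-k}t)$ and $\Lambda(t)=1/t$. The norm follows from $\prod_{k\ge1}\cos(2^{-k}t)=t^{-1}\sin t$.

(ii) Put $Y_k(\lambda)=(\lambda^2+a_k^2)(\lambda^2+\gamma_k^2)$. From $a_{k-1}=a_k+\gamma_k$ and $c_k^2=a_k\gamma_k$ one obtains
$$Y_{k-1}(\lambda-c_k^2/\lambda)=(1+c_k^2/\lambda^2)^2\,Y_k(\lambda). \tag{20}$$
For small $t>0$, the function $G_k(t)=a_k\operatorname{cs}(a_kt,b_k/a_k)$ is the solution of $G'=-\sqrt{Y_k(G)}$ with $G(0+)=+\infty$. By (20), $G_k-c_k^2/G_k$ solves the same problem for $k-1$. Hence it equals $G_{k-1}$, everywhere by analytic continuation. This is Landen's transformation.

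Since $b_k/a_k\to1$, we have $\Lambda(t)=M/\sinh(Mt)$. The equation $G_0(t)=x$ means $t=2K'(m+\alpha)$, which gives the eigenvalues. By (20), the product for $\|\Psi\|^2$ in Theorem 8 telescopes to the stated value. ∎

Case (i) with $\alpha=1/4$ is the Hilbert matrix $1/(m+n+1)$ with all entries erased except those where $m+n+1$ is a power of two. Its eigenvalues are $\frac4\pi\big(1,-\frac13,\frac15,\dots\big)$. Megretskii's quasinilpotent matrix is the non-self-adjoint member $x=\mathrm i$ of this family.

The other Weierstrass functions with base $2$ can be treated similarly. Hankel operators with such symbols were studied through Dixmier traces in [8].

**Theorem 13.** *Let $a=2^{-\beta}$ with $\beta>0$, and let $s_0>s_1>\dots$ be the singular values of $H(\sum_{k\ge0}a^kz^{2^k})$. There is a positive continuous $1$-periodic function $p$ such that*
$$s_n=(2n+1)^{-\beta}\,p\big(\log_2(2n+1)\big)\qquad\text{for all }n\ge0 .$$
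*The function $p$ is constant only for $\beta=1$. Hence $n^\beta s_n$ converges if and only if $\beta=1$.*

*Proof.* The map $X(\lambda)=a(\lambda-1/\lambda)$ fixes $\mathrm i\sqrt{a/(1-a)}$. So it is Möbius conjugate to a Blaschke product of degree two fixing $0$, which is expanding on the circle. By [9, §2.4], $X$ is conjugate on $\mathbb R\cup\{\infty\}$ to the doubling map. That is, there is a unique homeomorphism $\chi:\mathbb R/\mathbb Z\to\mathbb R\cup\{\infty\}$, decreasing on $(0,1)$, with $\chi(0)=\infty$ and $\chi(2t)=X(\chi(t))$. It is odd, with $\chi(1/2)=0$ and $\chi(1/4)=1$.

Put $G_k(t)=a^k\chi(2^{-k}t)$. By Lemma 5 these functions converge to an odd function $\Lambda$, and $\Lambda(2t)=a\Lambda(t)$. On $(0,1)$ we have $\Lambda=\lambda_+\circ\chi$, where $+$ is the constant positive sign sequence. So $\Lambda$ is a continuous decreasing bijection of $(0,\infty)$. By Lemma 11 the eigenvalues are $\Lambda(m+1/4)$, $m\in\mathbb Z$. Thus $s_n=\Lambda((2n+1)/4)$, which gives the formula.

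If $p$ is constant, then $\Lambda(t)=Ct^{-\beta}$ for $t>0$. By (9), $\lambda_+$ is locally bi-Lipschitz, so $|\chi(1/2+t)|\asymp t$ as $t\downarrow0$. Hence $\chi(2t)=X(\chi(1/2+t))\asymp1/t$. On the other hand $\chi(2^{-k})\sim a^{-k}\Lambda(1)$. Therefore $a=1/2$. In that case $p$ is constant by Theorem 12(i). ∎

Finally, for $c_k=2^{-k}$ formula (17) reads
$$H(u+v\circ\theta^2)\cong\bigoplus_{m\in\mathbb Z}\big(\operatorname{arccot}A+\pi m\big)^{-1}, \tag{21}$$
with $\operatorname{arccot}$ taking values in $(0,\pi)$. This yields injective Hankel matrices of both continuous spectral types.

*Singular continuous spectrum.* The operator $(Hf)(t)=\sum_{k\in\mathbb Z}2^{-|k|}f(2^k-t)$ has simple, purely singular continuous spectrum
$$\{0\}\cup\{\lambda\ne0:\ \cot(1/\lambda)\in\mathcal J\},$$
where $\mathcal J$ is the Julia set of $2(\lambda-1/\lambda)$. The extreme points of $\mathcal J$ are the fixed points $\pm\sqrt2$, so $\|H\|=1/\operatorname{arccot}\sqrt2$.

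*Absolutely continuous spectrum.* Let $H(u)$ be the matrix of $\sum_{n\in\mathbb Z}\langle\cdot,f_n\rangle f_n$, where $f_n(t)=q^n\exp(-q^{2n}t)$. This is a periodic Hankel operator in the sense of [17]. The $f_n$ span $K_\theta$, where $\theta$ is the Blaschke product with zeros $(1-q^{2n})/(1+q^{2n})$.

Their Gram matrix $q^{m-n}/(1+q^{2m-2n})$ is a Laurent matrix with the positive symbol $(K/\pi)\operatorname{dn}(K\varphi/\pi,\kappa)$; see [15, §22.11]. So $A$ is unitarily equivalent to multiplication by this function of $\varphi\in(-\pi,\pi)$. The matrix (21) therefore has purely absolutely continuous spectrum of multiplicity two. It consists of $0$ and the bands $\{\lambda:\ \kappa'K/\pi\le\cot(1/\lambda)\le K/\pi\}$.
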